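\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\mathcal O}
\newcommand{\aas}{\mathcal A^s}
\newcommand{\aau}{\mathcal A^u}
\newcommand{\PGL}{\mathrm{PGL}(2,\R)}
\newcommand{\tPGL}{\widetilde{\mathrm{PGL}}(2,\R)}
\newcommand{\RP}{\R\mathbb P^1}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1}\par\nobreak\smallskip}

\begin{document}

\title{A short proof of the structure theorem for free Seifert pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
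Barbot and Fenley showed that a pseudo-Anosov flow, restricted to a suitable representative of a free Seifert piece, is orbitally equivalent to a hyperbolic blow up of a geodesic flow piece. We give a short proof, which includes the preservation of the weak foliations and the uniqueness of the representative. We collapse the gaps of the actions on the two axes of the fiber. One contraction lemma shows that the result is a Fuchsian lattice whose cusps are the gaps. An explicit series then gives an orbital equivalence, which carries the convex core of the geodesic flow into the given manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a new proof of the theorem of Barbot and Fenley \cite{BF21} on pseudo-Anosov flows in free Seifert pieces.

Let $\Phi$ be a pseudo-Anosov flow on a closed $3$-manifold $M$, and let $P$ be a Seifert piece of the JSJ decomposition. The piece is \emph{periodic} if, for some Seifert fibration, a power of the regular fiber is freely homotopic to a closed orbit, possibly traversed several times. Otherwise it is \emph{free}. Periodic pieces were described in \cite{BF13,BF15}. The basic free piece is the geodesic flow of a compact hyperbolic orbifold with geodesic boundary, or a finite fiberwise cover of it. A \emph{hyperbolic blow up} of such a piece has additional periodic leaves, which cross its boundary. These are the only possibilities.

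\medskip\noindent
{\bf Main theorem} (Barbot--Fenley). \emph{Let $P$ be a free Seifert piece of $(M,\Phi)$ such that $\pi_1(P)$ is not virtually abelian. Let $\hat\Phi$ be the lift of $\Phi$ to the cover $M_P$ with fundamental group $\pi_1(P)$. Then $M_P$ has a compact core $\hat P$, bounded by embedded Birkhoff tori, on which $\hat\Phi$ is orbitally equivalent to a hyperbolic blow up of a geodesic flow piece. The equivalence respects the weak stable and unstable foliations. Away from the closed orbits in its boundary, $\hat P$ is unique up to isotopy along $\hat\Phi$.}
\medskip

The precise statement is Theorem \ref{main}. We assume neither transitivity nor orientability, and $P$ may be all of $M$. The proof also shows that the blow up affects only the foliations: if they are forgotten, the flow on $\hat P$ is the geodesic flow piece itself.

\heading{Sketch of the proof}

The fiber has an axis in each of the two leaf spaces, and $\Gamma=\pi_1(P)$ acts on these two lines. The pairs of leaves that intersect form a band between the graphs of two monotone maps $\alpha$ and $\beta$. In general these maps are neither continuous nor injective. We collapse the gaps of the minimal sets at once, and then $\alpha$ and $\beta$ become homeomorphisms. The contraction of stable arcs shows that $\Gamma$ acts as a convergence group on the quotient of the collapsed line by $\alpha^{-1}\beta$. So it acts as a lattice, and the same contraction shows that the gaps lie exactly over the parabolic points. This identifies the two actions as hyperbolic blow ups.

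We then have three flows over one part $D$ of the orbit space: the given flow, the blown up flow, and, after a change of coordinates, the geodesic flow. Proposition \ref{series} shows by an explicit formula that they are isomorphic over $D$. We \emph{define} $\hat P$ as the image of the convex core of the geodesic flow. It is then automatically compact and bounded by disjoint embedded Birkhoff tori.

Several parts of the original proof thus disappear: the theory of almost $k$-convergence groups, the study of the one-sided limits of $\alpha$ and $\beta$, the positioning of tori in $M_P$ and in the model, the use of essential laminations and Brittenham's theorem, and the patching of equivalences near tangent orbits. As in \cite{BF21}, the main outside result is the convergence group theorem.

\heading{What was previously known}

Ghys \cite{Gh84} classified Anosov flows on circle bundles. Barbot \cite{Ba96} treated closed Seifert manifolds and the free pieces of $\R$-covered Anosov flows. Pseudo-Anosov flows on closed Seifert manifolds were classified in \cite{BF13}. To our knowledge the only complete proof of the Main theorem is the one in \cite{BF21}. The book \cite[\S 6.6.2]{BM} explains its ideas and states a version for the maximal invariant set. Recent applications are in \cite{BP,Ts}.

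We use no result proved in \cite{BF21}, but we owe much to that paper, whose sections we number as in the arXiv version. The model flows are defined there. The axes, the band and the maps $\alpha,\beta$ come from \cite{Ba96,BF13,BF21}. Collapsing gaps to obtain a Fuchsian group appears in \cite{Ba96}, in \cite[\S 3]{BF21} and in \cite{Ko}; the change here is to do it first. The link between hyperbolicity of a flow and convergence properties of its orbit space is found in \cite{Th,BFM2}. The principle that the action on the orbit space determines the flow is due to Haefliger, Ghys and Barbot \cite{Ha,Gh84,Ba95}. It is usually proved by averaging along orbits, and \cite{BFM2} gives a proof using strong stable foliations. We have not seen the series of Proposition \ref{series} elsewhere.

\section{Background}

We use the usual topological definition of a pseudo-Anosov flow \cite[Definition 1.1.10]{BM}. In particular the flow is expansive. Transverse means topologically transverse. A \emph{core} of a manifold is a compact submanifold of the same dimension whose inclusion is a homotopy equivalence.

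\heading{The orbit space}

The orbit space $\oo$ of the lifted flow is a plane \cite{FM}, and $\pi_1(M)$ is torsion free. We write $\widetilde M=\oo\times\R$, so that the flow is translation in the second factor. The plane carries stable and unstable singular foliations, with the following standard properties \cite{Fe99,BM}. Each holds also with the foliations exchanged.

\begin{itemize}
\item[(O1)] Leaves are properly embedded lines, or stars with at least three rays. A stable and an unstable leaf meet at most once. Two stable leaves that both meet two unstable leaves bound with them a product rectangle.

\item[(O2)] The stabilizer of a leaf is trivial or cyclic. Only countably many leaves have non-trivial stabilizer, and the singular leaves are among them. If $g\ne1$ preserves a leaf, it fixes exactly one point $p$ of it. One of $g^{\pm1}$ contracts the stable leaf of $p$ to $p$, and the other contracts its unstable leaf to $p$.

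\item[(O3)] (\cite{Fe03}.) Suppose that $g$ preserves no stable leaf. Its \emph{axis} is the set of stable leaves $s$ that separate $g^{-1}s$ from $gs$. The axis is either a line in the leaf space, translated by $g$, or a union of disjoint closed segments $[z_i,w_i]$, $i\in\Z$, with $w_i$ not separated from $z_{i+1}$.
\end{itemize}

When the axis is a line, its order is the order of separation in $\oo$, and it contains every leaf that separates two of its leaves. On each side of one of its leaves it is locally parametrized by an unstable arc issuing from that leaf. By holonomy, this arc can start at any point of the leaf if the leaf is regular, and at the singular point otherwise. In particular the union of the leaves in an interval of the axis is connected.

\heading{Returns}

Let a countable group $G$ act on a locally compact metric space $D$. A \emph{$G$-flow over $D$} is a properly discontinuous action on $D\times\R$ of the form
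\[
g(d,t)=(gd,\ t+T_g(d)).
\]
Thus $\Phi$ gives a $\pi_1(M)$-flow over $\oo$. If $\omega:D'\to D$ is continuous and equivariant, the functions $T_g\circ\omega$ define a $G$-flow over $D'$, the \emph{pull-back}.

A \emph{return} from $d$ to $d'$ is a sequence $(g_n,d_n)$ with the $g_n$ distinct, $d_n\to d$ and $g_nd_n\to d'$. By properness, $|T_{g_n}(d_n)|\to\infty$. The return is \emph{forward} if $T_{g_n}(d_n)\to-\infty$. This means that $g_n$ carries a point far in the future of $(d_n,0)$ to a point near $(d',0)$. It is \emph{backward} if $T_{g_n}(d_n)\to+\infty$. Every return has a subsequence of one of the two kinds. The \emph{inverse} return $(g_n^{-1},g_nd_n)$ then has the other kind.

\begin{lemma}\label{contract}
Let $(g_n,p_n)$ be a forward return of $\Phi$ from $p$ to $p'$. Let $\sigma_n$ be a uniformly convergent sequence of paths in stable leaves of $\oo$, with $\sigma_n$ going from $p_n$ to $r_n$. Then $g_nr_n\to p'$. The same holds for backward returns and unstable leaves.
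\end{lemma}

\begin{proof}
Lift a metric from $M$. The paths $\sigma_n\times\{0\}$ form a relatively compact family of paths in stable leaves. So the distance from $(p_n,t)$ to the orbit $r_n$ tends to $0$ as $t\to+\infty$, uniformly in $n$. (This uniformity is the usual consequence of expansivity. Cut the paths into a bounded number of pieces lying in local stable sets. If it failed, a limit would give two distinct orbits that stay close for all time.) Take $t=-T_{g_n}(p_n)$ and apply $g_n$. The distance from $(g_np_n,0)$ to the orbit $g_nr_n$ tends to $0$.
\end{proof}

\heading{Lozenges and Birkhoff tori}

This part is needed only for uniqueness. A \emph{prong} at $p\in\oo$ is a component of a leaf through $p$ minus $p$. A \emph{quadrant} at $p$ is the region between two consecutive prongs. Suppose that $p$ and $p'$ have facing quadrants whose stable prongs meet the same unstable leaves, and whose unstable prongs meet the same stable leaves. These leaves sweep out an open product region, the \emph{lozenge} with \emph{corners} $p,p'$. The four prongs are its \emph{sides}. Two lozenges are \emph{adjacent} if they share a side. A \emph{chain} is a sequence of lozenges in which consecutive ones share a corner. It is \emph{minimal} if it does not backtrack and no three lozenges share a corner.

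A \emph{Birkhoff annulus} is bounded by closed orbits and is transverse to the flow in its interior. A \emph{Birkhoff torus} is a union of such annuli that follows a minimal bi-infinite chain of lozenges, invariant under the group of the torus; see \cite{BF13} and \cite[Proposition 5.3.5]{BM}. A tangent orbit between adjacent lozenges can be removed by a small push across their common side \cite{BF15}. We always assume that this has been done, as \cite[\S 6.2]{BF21} does for $\partial\hat P$. In the language of \cite{BM}, our tori are maximally transverse. Explicitly, a lift of the torus to $\widetilde M$
\begin{itemize}
\item contains the corners between non-adjacent consecutive lozenges;
\item crosses exactly once each orbit in a lozenge, or in a side shared by consecutive lozenges;
\item meets no other orbit.
\end{itemize}
We use two known uniqueness statements.
\begin{itemize}
\item[(U1)] If a subgroup $\Z^2$ of $\pi_1(M)$ preserves a minimal bi-infinite chain in which some consecutive lozenges are not adjacent, it preserves no other minimal bi-infinite chain (\cite{BF13}; see also \cite[Proposition 2.21]{BFM1}).
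\item[(U2)] Two irreducible cores of a $P^2$-irreducible $3$-manifold are related by a homeomorphism that induces the identity on the fundamental group \cite{MMS}.
\end{itemize}

\heading{Fuchsian groups}

\begin{itemize}
\item[(F1)] (Convergence group theorem \cite{Tu,Ga,CJ}.) Let $G$ be a group of homeomorphisms of the circle. Suppose that every sequence of distinct elements has a subsequence that converges to a constant, locally uniformly off one point. Then $G$ is conjugate to a discrete subgroup of $\PGL$. Orientation reversing elements are allowed; see \cite{Tu}.

\item[(F2)] A finitely generated discrete subgroup of $\PGL$ that acts minimally on $\RP$ is a lattice. A geodesic ray whose endpoint is not parabolic returns to a compact part of the quotient at arbitrarily large times.

\item[(F3)] Replacing the cusps of a lattice by funnels gives an isomorphic convex cocompact group. There is an equivariant monotone map from its circle to that of the lattice. The preimage of each parabolic point is the closure of a gap of the limit set, and the preimage of any other point is a point.
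\end{itemize}

\section{Flows with the same orbit space}

In this section we show that a flow over a cocompact action is determined by the directions of its returns. No hyperbolicity is needed.

\begin{proposition}\label{series}
Let $T$ and $T'$ be two $G$-flows over $D$, where $D=G\cdot K$ for a compact set $K$. Suppose that no return is forward for $T$ and backward for $T'$. Then the two actions on $D\times\R$ are conjugate by a homeomorphism $(d,t)\mapsto(d,f_d(t))$, with every $f_d$ increasing.
\end{proposition}

\begin{proof}
Choose a continuous function $w\ge0$ on $D$, positive on $K$, with compact support $S$. Put
\[
F(d,t,t')=\sum_{g\in G}w(gd)\,\Big[\tanh\big(t+T_g(d)\big)-\tanh\big(t'+T'_g(d)\big)\Big].
\]
We first check that the series converges locally uniformly. By properness, only finitely many elements of $G$, say $N$, move $S\times[0,1]$ so that it meets itself. So for any $d\in D$ and $m\in\Z$, at most $N$ elements $g$ satisfy $gd\in S$ and $T_g(d)\in[m,m+1]$. A similar bound holds for $T'$.

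Now let $(d,t,t')$ range over a compact set, and let $A>0$. By the hypothesis, applied to returns and to their inverses, all $g$ outside a finite set have the following property: whenever $gd\in S$, the numbers $T_g(d)$ and $T'_g(d)$ have the same sign and have modulus at least $A$. The bracket is then $O(e^{-|T_g(d)|}+e^{-|T'_g(d)|})$. So these terms have total size $O(e^{-A})$, and $F$ is continuous.

The function $F$ is strictly increasing in $t$ and strictly decreasing in $t'$. By monotone convergence, its limits as $t'\to\pm\infty$ are
\[
\sum_g w(gd)\big[\tanh(t+T_g(d))\mp1\big].
\]
These are respectively negative and positive, possibly infinite. The same reasoning applies to $t$. Hence the equation $F(d,t,t')=0$ defines an increasing bijection $t'=f_d(t)$ of $\R$. By strict monotonicity, $f_d(t)$ and $f_d^{-1}(t')$ are jointly continuous in both variables.

Finally, $T_{g\gamma}(d)=T_g(\gamma d)+T_\gamma(d)$, and likewise for $T'$. Reindexing the sum gives
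\[
F\big(\gamma d,\ t+T_\gamma(d),\ t'+T'_\gamma(d)\big)=F(d,t,t'),
\]
which is the required equivariance.
\end{proof}

\section{Blow ups of geodesic flow pieces}\label{models}

In this section we recall the models of \cite[\S 4]{BF21}. We then show that, once the foliations are forgotten, a blow up does not change the action on the orbit space.

\subsection{Geodesic flow pieces}

View $\R$ as the universal cover of $\RP$, and let $\tau$ be the positive generator of the deck group. Let $\tPGL$ be the group of all lifts of projective maps. Let $\Gamma<\tPGL$ be a torsion free subgroup that contains a non-trivial power of $\tau$, and whose image $\bar\Gamma<\PGL$ is non-elementary and convex cocompact. The group $\bar\Gamma$ contains no reflection, because every lift of a reflection has order two.

Write $\rho_0$ for the action of $\Gamma$ on $\R$. Put $\rho_0^*(\gamma)=\rho_0(\gamma)$ if $\gamma$ preserves orientation, and $\rho_0^*(\gamma)=\tau\rho_0(\gamma)$ otherwise. Then $(\rho_0,\rho_0^*)$ acts on
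\[
\Omega_0=\{(x,y): x<y<\tau x\}.
\]
Associate to $(x,y)$ the geodesic of $\mathbb H^2$ from $y$ to $x$, both taken modulo $\tau$. This identifies the universal cover of $T^1\mathbb H^2$ with $\Omega_0\times\R$, and the geodesic flow with a $\Gamma$-flow over $\Omega_0$. Vertical lines are stable and horizontal lines are unstable.

Let $\mu\subset\R$ be the lift of the limit set. Its \emph{gaps} are the components of $\R-\mu$. They form finitely many orbits. The stabilizer of a gap is infinite cyclic and preserves orientation. Let $q:\R\to L$ collapse the closure of each gap to a point, and put
\[
U=\{(x,y): q(x)<q(y)<q(\tau x)\}\subset\Omega_0 .
\]
To a gap $I=(a,b)$ we attach two \emph{corners} $(a,b)$ and $(b,\tau a)$, an \emph{exit rectangle} $I\times(b,\tau a)$, and an \emph{entrance rectangle} $(\tau^{-1}b,a)\times I$. Let $\ell_I$ be the geodesic of $\mathbb H^2$ joining the ends of $I$.

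Let $\widetilde P_0\subset\Omega_0\times\R$ consist of the vectors based in the convex hull of the limit set. The compact manifold $P_0=\widetilde P_0/\Gamma$ is the \emph{geodesic flow piece}. The orbits that meet $\widetilde P_0$ are those of $U$ and the corners. The boundary plane over $\ell_I$ contains the corners of the gaps $\tau^iI$. It is crossed once by each orbit in their rectangles, outward for exit rectangles and inward for entrance rectangles.

\subsection{Hyperbolic blow ups}

A \emph{hyperbolic blow up} of $\rho_0$ is an action $\rho_1$ of $\Gamma$ on $\R$ with two properties. It agrees with $\rho_0$ on $\mu$. And for each gap, a generator of its stabilizer has finitely many fixed points in the closed gap, each of them attracting or repelling in $\R$. Blow ups $\rho_2$ of $\rho_0^*$ are defined in the same way. (In \cite{BF21} such actions are built by modifying one orbit of gaps at a time.)

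Let $\Gamma$ act on $\R^2$ by $(\rho_1,\rho_2)$. This action preserves $U$. Each corner is a saddle fixed point of the stabilizer of its gap, with two horizontal and two vertical separatrices. Let
\[
D=D(\rho_1,\rho_2)=U\ \cup\ \{\text{the corners and their separatrices}\},\qquad D_0=D(\rho_0,\rho_0^*).
\]
For a gap $I=(a,b)$, let $a_1$ be the first fixed point of its stabilizer after $a$, for the action $\rho_1$. Let $b_1$ be the last one before $b$. The part of $D$ with $x\in I$ is
\begin{equation}\label{slice}
I\times(b,\tau a)\ \ \cup\ \ (a,a_1)\times\{b\}\ \ \cup\ \ (b_1,b)\times\{\tau a\}.
\end{equation}
The part with $y\in I$ has a similar form. Thus $D$ is a surface with boundary, whose interior is the open disc $U$. Near a corner it consists of three closed quadrants. Its vertical and horizontal slices are intervals.

Choose continuous non-decreasing semiconjugacies $\varphi_1$ from $\rho_1$ to $\rho_0$, and $\varphi_2$ from $\rho_2$ to $\rho_0^*$, both equal to the identity on $\mu$. For example, in one gap of each orbit let $\varphi_1$ conjugate $(a,a_1)$ onto $(a,b)$ and collapse $[a_1,b]$. The map $\chi=(\varphi_1,\varphi_2)$ preserves $U$ and fixes the corners. Since $\Omega_0$ is open and invariant, $\chi$ also sends the separatrices into $\Omega_0$. So $\chi(D)\subset\Omega_0$.

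\begin{define}\label{piece}
The \emph{blown up flow} is the pull-back of the geodesic flow by $\chi:D\to\Omega_0$. A \emph{hyperbolic blow up piece} is a core of $(D\times\R)/\Gamma$ bounded by embedded tori whose lifts contain the corners and cross the rectangles as those of $\partial P_0$ do. Its stable and unstable foliations are given by $x=\mathrm{const}$ and $y=\mathrm{const}$.
\end{define}

This is the piece $P_\Gamma(\Omega)$ of \cite[\S 4.3]{BF21}. There the flow is also defined over a fourth quadrant at each corner, which the piece does not meet. The existence of the core will be part of our proof.

\subsection{Straightening the orbit space}

\begin{lemma}\label{straight}
There is an equivariant homeomorphism $\psi:D\to D_0$ that leaves unchanged every coordinate lying in $\mu$, and keeps every other coordinate in its gap. Moreover $D=\Gamma\cdot K$ for some compact set $K$.
\end{lemma}

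\begin{proof}
We construct such a homeomorphism $D(\rho_1,\rho_2)\to D(\rho_0,\rho_2)$, of the form $(x,y)\mapsto(\psi_y(x),y)$. The same construction in the second coordinate then gives $\psi$.

Take a gap $I=(a,b)$ and put $J=(b,\tau a)$. Let $c$ be the generator of the stabilizer of $I$ for which $a$ is repelling. Then $b$ is attracting, and $\rho_2(c)$ moves every point of $J$ toward $b$. Write $c_i=\rho_i(c)$. Choose increasing conjugacies from $c_1$ to $c_0$,
\[
f_a:[a,a_1)\to[a,b),\qquad f_b:(b_1,b]\to(a,b].
\]
Fix $y_0\in J$. Let $\psi_{y_0}$ be an increasing homeomorphism of $\bar I$ that equals $f_a$ near $a$ and $f_b$ near $b$. The map $\psi_{c_2y_0}=c_0\psi_{y_0}c_1^{-1}$ has the same property. Interpolate linearly for $y$ between $y_0$ and $c_2y_0$, and extend to all $y\in J$ by
\[
\psi_{c_2y}=c_0\,\psi_y\,c_1^{-1}.
\]
If $\psi_y=f_a$ on $[a,z]$, then $\psi_{c_2y}=f_a$ on $[a,c_1z]$. So as $y\to b$, the intervals on which $\psi_y=f_a$ exhaust $[a,a_1)$. In the same way, as $y\to\tau a$, the intervals on which $\psi_y=f_b$ exhaust $(b_1,b]$. Put $\psi_b=f_a$ and $\psi_{\tau a}=f_b$. We obtain a $c$-equivariant homeomorphism from the set \eqref{slice} onto its counterpart in $D(\rho_0,\rho_2)$. It extends by the identity to $x=a$ and $x=b$.

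Do this for one gap in each orbit, extend by equivariance, and put $\psi_y(x)=x$ for $x\in\mu$. The map preserves each gap, and the lengths of distinct gaps in a bounded interval tend to $0$. So the map and its inverse are continuous.

For the last claim we may work in $D_0$. Let $K$ be the projection of a compact fundamental set for $\widetilde P_0$, together with a compact neighborhood of one corner in each of the finitely many orbits of corners.
\end{proof}

\section{The action of a free Seifert piece on the orbit space}

From here on, $P$ is as in the Main theorem and $\Gamma=\pi_1(P)$. In this section we find a copy of some $D(\rho_1,\rho_2)$ inside $\oo$.

Let $h\in\Gamma$ represent the regular fiber. Every element of $\Gamma$ conjugates $h$ to $h^{\pm1}$, so the centralizer $\Gamma_0$ of $h$ has index at most two. Since $P$ is free, $h$ fixes no point of $\oo$. By (O2) it preserves no leaf. Its axes $\aas$ and $\aau$ in the two leaf spaces are $\Gamma$-invariant. We write $s_x$ and $u_y$ for the leaves given by $x\in\aas$ and $y\in\aau$.

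\subsection{The axes of the fiber}

\begin{lemma}\label{axes}
The axes are lines, and $\Gamma_0$ has no closed discrete orbit in them. If $g\in\Gamma_0-\{1\}$ fixes $x\in\aas$, then $x$ is repelling when $g$ contracts $s_x$, and attracting otherwise. The same holds in $\aau$.
\end{lemma}

\begin{proof}
A broken axis in (O3), or a closed discrete orbit, would give a family of leaves ordered like $\Z$, on which a finite index subgroup of $\Gamma$ acts by translations. The kernel of this action fixes a leaf, so it is trivial or cyclic. Then $\Gamma$ would be virtually abelian.

The elements of $\Gamma_0$ commute with the translation $h$, so they preserve the orientation of the axes. Each side of $x$ in $\aas$ is locally parametrized by an unstable prong at the fixed point of $g$ in $s_x$. Now apply (O2).
\end{proof}

Orient both axes so that $h$ moves points in the positive direction. The elements of $\Gamma-\Gamma_0$ reverse both orientations. Put
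\[
\Omega=\{(x,y)\in\aas\times\aau: s_x\cap u_y\ne\emptyset\},\qquad \flat(x,y)=s_x\cap u_y\in\oo.
\]
The map $\flat$ is injective and equivariant. By (O1), it sends each closed rectangle in $\Omega$ homeomorphically onto a product rectangle. Its inverse is continuous, because the open region of $\oo$ between $s_{x_1}$ and $s_{x_2}$ contains exactly those leaves $s_x$ with $x_1<x<x_2$, and similarly for $y$.

\begin{lemma}\label{band}
For each $x$, the set $\{y:(x,y)\in\Omega\}$ is a non-empty bounded interval. Its endpoints $\alpha(x)\le\beta(x)$ are non-decreasing functions of $x$.
\end{lemma}

\begin{proof}
The set is an interval, because each leaf of $\aau$ separates the smaller leaves from the larger ones.

\emph{It is non-empty.} The union $W$ of the leaves of $\aau$ is connected and $h$-invariant. Suppose that it misses $s_x$. Then it misses one of the two components of $\oo-s_x$ that contain $h^{-1}s_x$ and $hs_x$. The $h$-translates of this component are nested. Their union $C$ is an open, connected, $h$-invariant union of stable leaves, disjoint from $W$.

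For each stable leaf $s$ that meets the frontier of $C$, let $E_s$ be the complement of the component of $\oo-s$ containing $C$. It is closed and connected, and it meets $\overline C$ only in $s$. The leaves close to $s$ on the side of $C$ separate two leaves of $C$, so they lie in $C$. Hence $E_s$ is open in $\oo-C$. Following a path until it first reaches $\overline C$, we see that every point of $\oo-C$ lies in some $E_s$. So the sets $E_s$ are the components of $\oo-C$. The one that contains $W$ is $h$-invariant. Thus $h$ preserves a leaf, a contradiction.

\emph{The endpoints are monotone.} Let $x_1<x_2$ and $(x_2,y_2)\in\Omega$. The union of the leaves $u_y$ with $y\le y_2$ is connected. It meets $h^{-n}s_{x_2}$ for all $n\ge0$, so it meets $s_{x_1}$. Therefore $\alpha(x_1)\le y_2$, and so $\alpha(x_1)\le\alpha(x_2)$. The proof for $\beta$ is the same.

\emph{The endpoints are finite.} Suppose that $\beta=+\infty$ at one point; the case of $\alpha$ is symmetric. Then $\beta=+\infty$ everywhere, since $\beta$ is monotone and commutes with $h$. Fix $x$. For $y$ large, $\Omega$ contains the rectangle
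\[
[h^{-2}x,h^2x]\times[h^{-2}y,h^2y].
\]
Every commutator in $\Gamma_0$ sends $(x,y)$ into this rectangle. This is the usual bound for commutators of homeomorphisms that commute with a translation. There are infinitely many commutators: otherwise each generator of $\Gamma_0$ would have a centralizer of finite index, and $\Gamma_0$ would be virtually abelian. So there is a return $(\gamma_n,\flat(x,y))$ with $\gamma_n\in\Gamma_0$. By Lemma \ref{contract}, along a subsequence $\gamma_n(x,y)$ has the same limit as $\gamma_n(x,hy)$ or as $\gamma_n(hx,y)$. This is impossible, because $\gamma_n$ commutes with $h$.
\end{proof}

The maps $\alpha,\beta:\aas\to\aau$ commute with $\Gamma_0$. For $\gamma\notin\Gamma_0$ we have $\gamma\alpha=\beta\gamma$ and $\gamma\beta=\alpha\gamma$.

\subsection{Collapsing the gaps}

The group $\Gamma_0$ acts cocompactly on each axis, with no closed discrete orbit. So it has a unique minimal set there, which is perfect \cite{Gh01}. By uniqueness this set is $\Gamma$-invariant. Collapse the closures of its gaps. We get equivariant monotone maps onto lines,
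\[
q_s:\aas\to L,\qquad q_u:\aau\to L',
\]
and $\Gamma_0$ acts minimally on $L$ and $L'$. By minimality, \emph{a homeomorphism of $L$ that commutes with $\Gamma_0$ and has a fixed point is the identity}. The action of $\Gamma$ on $L$ is faithful, since an element of the kernel preserves uncountably many leaves.

\begin{lemma}\label{collapse}
The maps $\alpha,\beta$ induce increasing homeomorphisms $\bar\alpha,\bar\beta:L\to L'$. The map $\tau=\bar\alpha^{-1}\bar\beta$ satisfies $\tau\xi>\xi$ for all $\xi\in L$.
\end{lemma}

\begin{proof}
The map $q_u\alpha$ is non-decreasing. It sends the minimal set of $\aas$ to a $\Gamma_0$-invariant subset of $L'$, which is dense. Hence it is continuous, onto, and constant on each closed gap. So it induces a map $\bar\alpha:L\to L'$. The set where $\bar\alpha$ is locally constant is open, invariant and different from $L$, so it is empty. The same applies to $\beta$.

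We have $\tau\ge\mathrm{id}$, and $\tau$ commutes with $\Gamma_0$. It remains to exclude $\bar\alpha=\bar\beta$. By countability there is $y\in\aau$ that is alone in its $q_u$-fiber and such that $u_y$ is regular. Choose $x$ with $\bar\alpha(q_sx)=q_uy$. If $\bar\alpha=\bar\beta$, then $\alpha(x)=\beta(x)=y$. So $s_x$ meets $u_y$ and no other leaf of $\aau$. But a leaf that crosses the regular leaf $u_y$ also meets the nearby leaves of $\aau$.
\end{proof}

Identify $L'$ with $L$ by means of $\bar\alpha$. For $\gamma\notin\Gamma_0$, the relations between $\alpha$ and $\beta$ become
\begin{equation}\label{twist}
\gamma\tau\gamma^{-1}=\tau^{-1},\qquad q_u(\gamma y)=\tau\gamma\,q_u(y).
\end{equation}
The open set
\[
U=\{(x,y): q_s(x)<q_u(y)<\tau q_s(x)\}
\]
is contained in $\Omega$, since $\alpha(x)<y<\beta(x)$ on it. Applied to vertical and horizontal segments in $U$, Lemma \ref{contract} says the following.

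\begin{itemize}
\item[$(*)$] Consider a return $(\gamma_n,d_n)$ from $(x,y)\in U$ to $(x',y')\in U$. If it is forward, then $\gamma_n\to y'$ on the interval $\{z\in\aau:(x,z)\in U\}$. If it is backward, then $\gamma_n\to x'$ on the interval $\{z\in\aas:(z,y)\in U\}$.
\end{itemize}
The convergence is locally uniform, because the $\gamma_n$ are monotone.

\begin{proposition}\label{lattice}
On $L$ we have $h=\tau^k$ for some $k\ge1$. There is an identification of $L$ with the universal cover of $\RP$ under which $\tau$ generates the deck group, $\Gamma$ is a subgroup of $\tPGL$, and the image of $\Gamma$ in $\PGL$ is a lattice.
\end{proposition}

\begin{proof}
Let $\gamma_n\in\Gamma_0$ be distinct modulo $\langle h\rangle$. Such sequences exist, since $\Gamma$ is not virtually cyclic. Multiply the $\gamma_n$ by powers of $h$ so that they are bounded at one point of $L$. By Helly's theorem, a subsequence converges pointwise to a non-decreasing map $f:L\to L$. This map commutes with $h$ and $\tau$.

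We claim that $f$ is constant on some interval $(\zeta,\tau\zeta)$. This is clear if $f$ takes its values in a single $\tau$-orbit. Otherwise there are $\xi,\eta$ with $f(\xi)<f(\eta)<\tau f(\xi)$, which forces $\xi<\eta<\tau\xi$. Take $d\in U$ over $(\xi,\eta)$. The points $\gamma_nd$ eventually stay in a compact subset of $U$, so a subsequence is a forward or backward return. By $(*)$, the map $f$ is constant on $(\xi,\tau\xi)$ or on $(\tau^{-1}\eta,\eta)$. This proves the claim.

The discontinuities of $f$ are therefore exactly the points $\tau^i\zeta$. They are permuted by $h$, so $h\zeta=\tau^k\zeta$ for some $k\ge1$. The map $\tau^{-k}h$ commutes with $\Gamma_0$ and has a fixed point. Hence $h=\tau^k$.

It follows that multiplication by $h$ does not change the action on the circle $L/\tau$. So the claim is precisely the convergence property for the image of $\Gamma_0$ acting on this circle. The property passes to the image of $\Gamma$, which acts on the circle by \eqref{twist}. This group is finitely generated and acts minimally. Apply (F1) and (F2).
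\end{proof}

\subsection{The gaps are the cusps}

Call $\xi\in L$ \emph{parabolic} if it lies over a parabolic fixed point of the lattice.

\begin{proposition}\label{cusps}
The fiber $q_s^{-1}(\xi)$ is a non-degenerate interval if and only if $\xi$ is parabolic. The same holds for $q_u$.
\end{proposition}

\begin{proof}
We treat $q_s$; the other case is symmetric. Suppose that $\xi$ is parabolic. Since $\tau^k\in\Gamma_0$, some element of $\Gamma_0$ with parabolic image fixes $\xi$. It attracts on one side of $\xi$ and repels on the other. By Lemma \ref{axes}, the fiber cannot be a single point.

Now suppose that $\xi$ is not parabolic, and write $q_s^{-1}(\xi)=[a,b]$. Take $\eta\in(\xi,\tau\xi)$, and apply (F2) to the geodesic from $\eta$ to $\xi$. After adjusting lifts by powers of $h$, we get distinct $\gamma_n\in\Gamma_0$ and points $\xi'<\eta'<\tau\xi'$ such that
\[
\gamma_n\xi\to\xi',\qquad \gamma_n\to\eta'\ \text{ on }(\xi,\tau\xi).
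\]
Take $y\in q_u^{-1}(\eta)$. Along a subsequence, $\gamma_n(a,y)$ converges to a point $(x',y')\in U$, and this return is forward or backward. If it were backward, $(*)$ would give $\gamma_n\to\xi'$ on $(\xi,\eta)$, which is false. So it is forward, and its inverse is backward. By $(*)$, we have $\gamma_n^{-1}\to a$ locally uniformly on $q_s^{-1}\big((\tau^{-1}\eta',\eta')\big)$. The points $\gamma_nb$ eventually stay in a compact subset of this interval, because $q_s(\gamma_nb)\to\xi'$. Hence $b=\gamma_n^{-1}(\gamma_nb)\to a$, that is, $a=b$.
\end{proof}

\begin{corollary}\label{blowups}
The group $\Gamma$ can be realized as in Section \ref{models}, with standard action $\rho_0$. The actions on $\aas$ and $\aau$ are conjugate to hyperbolic blow ups $\rho_1$ of $\rho_0$ and $\rho_2$ of $\rho_0^*$. The set $U$ becomes the set $U$ of Section \ref{models}.
\end{corollary}

\begin{proof}
Apply (F3) and lift to the line. We get a faithful action $\rho_0$ of $\Gamma$ with convex cocompact image, and an equivariant monotone map $q:\R\to L$ that commutes with $\tau$. Its non-degenerate fibers are the closed gaps, and they lie exactly over the parabolic points.

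By Proposition \ref{cusps}, the maps $q_s$ and $q_u$ have non-degenerate fibers over the same points. So there are increasing homeomorphisms of $\aas$ and $\aau$ onto $\R$ that turn $q_s$ and $q_u$ into $q$. A point of $\mu$ is determined by its image in $L$ and, if it bounds a gap, by which end of the gap it is. Hence on $\mu$ the two actions agree with $\rho_0$ and, by \eqref{twist}, with $\rho_0^*$. By Lemma \ref{axes}, the fixed points of a generator of a gap stabilizer are attracting or repelling. They are therefore isolated, and there are finitely many in the closed gap.
\end{proof}

\subsection{The corners}

We now identify the axes with $\R$ as in Corollary \ref{blowups}, and put $D=D(\rho_1,\rho_2)$.

\begin{lemma}\label{corners}
We have $D\subset\Omega$, and $\flat:D\to\oo$ is an embedding. Each exit or entrance rectangle is a finite union of successively adjacent lozenges and of their common sides. For each gap $I$, the lozenges that come from the gaps $\tau^iI$ form a minimal bi-infinite chain. The corners of $D$ that lie on this chain are exactly its corners between non-adjacent lozenges.
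\end{lemma}

\begin{proof}
Let $I=(a,b)$, $J=(b,\tau a)$ and $c$ be as in the proof of Lemma \ref{straight}. Let $a=x_0<\dots<x_m=b$ be the fixed points of $c$ in $\bar I\subset\aas$. Let $p_i$ be the fixed point of $c$ in $s_{x_i}$. The arc $\flat(\{x_i\}\times J)$ is $c$-invariant and contains no fixed point, so it is a stable prong at $p_i$.

Since $a$ is repelling, $c$ contracts $s_a$. Hence $\flat(a,y)\to p_0$ as $y$ decreases to $b$. Take small product rectangles $Q^-$ and $Q^+$ with a vertex at $p_0$, in the two quadrants bounded by this prong. Their stable leaves are the $s_x$ with $x$ close to $a$, where $x\le a$ for $Q^-$ and $x\ge a$ for $Q^+$. Their unstable leaves are the leaf of $p_0$ and the $u_y$ with $y>b$ close to $b$.

For $x<a$ close to $a$, the point $(x,b)$ is in $U$. So $\flat(x,b)$ is the limit of $\flat(x,y)\in Q^-$ as $y$ decreases to $b$, and it lies on the unstable leaf of $p_0$. That leaf is therefore $u_b$. Thus $p_0=\flat(a,b)$, and $Q^\pm$ are the images of two rectangles of $\Omega$ with vertex $(a,b)$. Exchanging the foliations gives the third quadrant of $D$ at $(a,b)$.

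So $\Omega$ contains a neighborhood of this corner in $D$, and $\flat$ is continuous on it. The corner $(b,\tau a)$ is treated in the same way. Every point of $D-U$ is carried into such a neighborhood by an element of $\Gamma$. As $\flat^{-1}$ is continuous, the first claim follows.

The unstable prong of $p_i$ that faces $x_{i+1}$ meets the leaves $s_x$ with $x>x_i$ close to $x_i$. By $c$-invariance, it meets exactly those with $x\in(x_i,x_{i+1})$. So does the unstable prong of $p_{i+1}$ that faces $x_i$. One of $x_i,x_{i+1}$ is attracting and the other is repelling. By Lemma \ref{axes}, the points $p_i$ and $p_{i+1}$ then lie at opposite ends of $J$. Hence $\flat\big((x_i,x_{i+1})\times J\big)$ is a lozenge with corners $p_i,p_{i+1}$. Consecutive lozenges of this kind share a stable side. Entrance rectangles are symmetric.

At a corner of $D$, the two lozenges occupy the first and the third of three consecutive quadrants, so they are not adjacent. All the corners of the chain are distinct, so it is minimal.
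\end{proof}

\section{Proof of the Main theorem}

In this section we state the theorem precisely and prove it.

\begin{theorem}\label{main}
Let $P$ be a free Seifert piece of a pseudo-Anosov flow $(M,\Phi)$, with $\Gamma=\pi_1(P)$ not virtually abelian. Then $\Gamma$ is isomorphic to a convex cocompact subgroup of $\tPGL$ as in Section \ref{models}, and $M_P$ has a core $\hat P$, bounded by embedded Birkhoff tori, with the following properties.
\begin{enumerate}
\item There is a homeomorphism from $\hat P$ to a hyperbolic blow up piece for $\Gamma$ that preserves oriented orbits and the weak stable and unstable foliations.
\item There is a homeomorphism from $\hat P$ to the geodesic flow piece $P_0$ that preserves oriented orbits.
\item Let $\hat P'$ be another core bounded by embedded Birkhoff tori. Then $\partial\hat P'$ and $\partial\hat P$ contain the same closed orbits. Let $\hat P_*$ and $\hat P'_*$ be obtained by removing these orbits. There is a continuous function $t:\hat P_*\to\R$ such that $z\mapsto\hat\Phi^{t(z)}(z)$ is a homeomorphism from $\hat P_*$ onto $\hat P'_*$.
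\end{enumerate}
\end{theorem}

\subsection{The orbital equivalence}

We have three $\Gamma$-flows over $D$. The first is the pull-back of $\Phi$ by $\flat$. We identify its total space with $X=\flat(D)\times\R\subset\widetilde M$. The other two are the pull-backs of the geodesic flow by $\chi$ and by $\psi$.

\begin{lemma}\label{sign}
Let $\omega$ be $\chi$ or $\psi$. No return in $D$ is forward for $\Phi$ and backward for the pull-back of the geodesic flow by $\omega$.
\end{lemma}

\begin{proof}
Suppose that $(\gamma_n,d_n)$ is such a return, from $d$ to $d'$. Write $d_n=(x_n,y_n)$ and $d=(x,y)$. Let $\zeta\in\RP$ be the backward endpoint of the geodesic $\omega(d)$. Let $\zeta^-\ne\zeta^+$ be the backward and forward endpoints of $\omega(d')$. Choose $z\in\mu$ with $(x,z)\in U$, whose image $\bar z\in\RP$ differs from $\zeta$.

For $n$ large, the vertical segments from $d_n$ to $(x_n,z)$ lie in $D$. They converge to the segment from $d$ to $(x,z)$, also in $D$. By Lemmas \ref{contract} and \ref{corners}, we get $\gamma_n(x_n,z)\to d'$. Now apply $\omega$, which does not change the coordinate $z\in\mu$. The images $\bar\gamma_n\in\PGL$ satisfy $\bar\gamma_n\bar z\to\zeta^-$.

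On the other hand, the return is backward for the geodesic flow. So for a point $o\in\mathbb H^2$ we have $\bar\gamma_n^{-1}o\to\zeta$ and $\bar\gamma_no\to\zeta^+$. Hence $\bar\gamma_n\to\zeta^+$ on $\RP-\{\zeta\}$, and in particular at $\bar z$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of (1) and (2)]
By Lemmas \ref{straight} and \ref{sign}, Proposition \ref{series} applies. So the three flows are equivariantly isomorphic, by homeomorphisms that cover the identity of $D$ and preserve the orientation of orbits.

The third flow is the geodesic flow over $D_0$, and so it contains $\widetilde P_0$. Let $\widetilde P$ be the image of $\widetilde P_0$ in $X$, and put $\hat P=\widetilde P/\Gamma\subset M_P$. This is an embedded copy of $P_0$. It is a core because $\widetilde P$ is contractible. By Lemma \ref{corners}, its boundary components are Birkhoff tori. They are tame along the tangent orbits: there the complement of $\hat P$ consists of two wedges in $X/\Gamma$, joined by the remaining quadrants. This proves (2).

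The image of $\widetilde P_0$ in the blown up flow gives a hyperbolic blow up piece, in the sense of Definition \ref{piece}. The isomorphism from $X$ to the blown up flow carries $\hat P$ to this piece. It preserves the coordinates $x$ and $y$, and hence both foliations. This proves (1).
\end{proof}

\subsection{Uniqueness of the core}

\begin{proof}[Proof of (3)]
If $\mu$ has no gaps, then $\hat P=M_P=\hat P'$. So we assume that there are gaps, and these are then dense. Let $\widetilde P'$ be the preimage of $\hat P'$ in $\widetilde M$.

\smallskip\noindent
{\bf Step 1.} \emph{We have $\widetilde P'\subset X$.}

Both cores are irreducible, since $M_P$ is irreducible and no ball contains a Birkhoff torus. By (U2), the boundary planes of $\widetilde P$ and $\widetilde P'$ correspond bijectively, with the same stabilizers. By (U1) and Lemma \ref{corners}, corresponding planes follow the same chain. So they contain the same corners and cross the same rectangles, once each. In particular $\partial\hat P'\subset X/\Gamma$.

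Since $D$ is contractible, the inclusion $X/\Gamma\to M_P$ is a homotopy equivalence. Hence the map
\[
H_3(X/\Gamma,\partial\hat P';\Z/2)\to H_3(M_P,\partial\hat P';\Z/2)
\]
is an isomorphism. So the fundamental class of $\hat P'$ is represented by a chain in $X/\Gamma$. Any chain that represents it covers the interior of $\hat P'$. This proves Step 1.

\smallskip
From now on we identify $X$ with the geodesic flow over $D_0$. By compactness, the base points of $\widetilde P'$ lie within a bounded distance of the convex hull. Those of the boundary plane associated to a gap $I$ lie within a uniformly bounded distance of $\ell_I$.

For $d=(x,y)\in U$ with $x$ in a gap, let $t_+(d)$ be the time at which the orbit $d$ crosses the plane of that gap. If $x\in\mu$, put $t_+(d)=+\infty$. Define $t_-(d)$ in the same way from $y$, with the value $-\infty$ if $y\in\mu$.

\smallskip\noindent
{\bf Step 2.} \emph{The functions $t_\pm$ are continuous, $t_-<t_+$, and the part of $\widetilde P'$ off the corners is}
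\[
\widetilde P'_*=\{(d,t)\in U\times\R:\ t_-(d)\le t\le t_+(d)\}.
\]

An orbit with an endpoint in a gap eventually leaves $\widetilde P'$ in that direction. This applies to the orbits of $D_0-U$ other than the corners. They do not meet $\partial\widetilde P'$, so they miss $\widetilde P'$.

An orbit with $x$ in a gap and $y\in\mu$ crosses $\partial\widetilde P'$ only once, so it crosses outward. By connectedness, the crossing is outward over the whole exit rectangle. In the same way it is inward over entrance rectangles. This gives the formula for $\widetilde P'_*$, and $t_-<t_+$, whenever $x$ or $y$ is in a gap.

On the exit rectangles, $t_+$ is continuous by transversality. Now let $d_n=(x_n,y_n)\to d=(x,y)$ in $U$, with $x\in\mu$ and $x_n$ in a gap $I_n$. We must show that $t_+(d_n)\to+\infty$. A finite limit point $t$ would make $(d,t)$ a transverse boundary point that is a limit of exit points. It would then be an exit point, which is impossible as $x\in\mu$.

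If $t_+(d_n)\to-\infty$ along a subsequence, the base points of the exit vectors converge to $y$. They are also boundedly close to $\ell_{I_n}$. Along a further subsequence, either $I_n$ shrinks to $x$, or $I_n$ is constant. So, modulo $\tau$, the points $x$ and $y$ coincide or lie in one closed gap. This contradicts $d\in U$. Hence $t_+$ is continuous, and so is $t_-$ by symmetry.

Finally, an orbit $d\in U$ with $x,y\in\mu$ is a limit of orbits $d_n$ with both endpoints in gaps. Since $t_\pm(d_n)\to\pm\infty$ and $\widetilde P'$ is closed, the whole orbit $d$ lies in $\widetilde P'$. This proves Step 2.

\smallskip\noindent
{\bf Step 3.} \emph{The isotopy.}

On $\widetilde P'_*$ consider the function
\[
\lambda'(d,t)=t+\frac1{t_+(d)-t}-\frac1{t-t_-(d)}\ \in[-\infty,+\infty].
\]
It is continuous and strictly increasing in $t$. It maps each interval $(t_-(d),t_+(d))$ onto $\R$, and sends finite endpoints to $\pm\infty$. So $(d,t)\mapsto(d,\lambda'(d,t))$ is a homeomorphism from $\widetilde P'_*$ onto
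\[
Y=(U\times\R)\ \cup\ \{(d,+\infty): x\text{ in a gap}\}\ \cup\ \{(d,-\infty): y\text{ in a gap}\}
\ \subset\ U\times[-\infty,+\infty].
\]
An element of $\Gamma$ shifts $t$, $t_+$ and $t_-$ by the same amount, so this homeomorphism is equivariant.

The space $Y$ does not depend on the core. The same construction for $\hat P$ therefore gives an equivariant homeomorphism $\widetilde P_*\to Y\to\widetilde P'_*$ that keeps each point on its orbit. Measured in the time of $\Phi$, its displacement is a continuous $\Gamma$-invariant function. This function descends to the required function $t$ on $\hat P_*$.
\end{proof}

\begin{remark}
In (3), the submanifold $\hat P'$ is a core and its boundary is maximally transverse. These are the conventions of \cite[\S 6.2 and \S 7]{BF21}, and the statement needs both. The part of $\hat P$ over a suitable subsurface is also bounded by Birkhoff tori, but it is not a core. And if $\partial\hat P'$ keeps a corner between adjacent lozenges, then $\hat P'$ contains a closed orbit that misses $\hat P$. No isotopy of $\hat P_*$ along the flow can reach that orbit.
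\end{remark}

\end{document}
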